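\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dg}{d_{\mathrm{geo}}}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{Cut-off Dirac operators:\\ Gromov--Hausdorff limits and logarithmic collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
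\maketitle

\begin{abstract}
D'Andrea, Lizzi and Martinetti proved that the truncated states of a compact spectral geometry converge to the whole state space in the Gromov--Hausdorff sense, when distances are measured with the untruncated Dirac operator $D$. We study the limit when $D$ is cut off too. For compact quantum metric spaces, we give a necessary and sufficient condition for the convergence to survive a finite rank regularization of $D$. On any closed manifold, the operators $\La h(D/\La)$, with $h$ odd, $C^1$ and compactly supported, give back the Wasserstein distance divided by $\|h'\|_\infty$. For the sharp cut-off $P_\La DP_\La$ the truncated states collapse to a point. Their diameter is asymptotic to $\frac4\pi\frac{\log\La}{\La}$, whatever the manifold and its dimension, and no rescaling produces a non-trivial compact limit.
\end{abstract}

\tableofcontents

\section{Introduction}
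In finite mode regularization, a field theory is made finite by discarding the eigenmodes of the Dirac operator above a scale $\La$. In noncommutative geometry \cite{Con} the same operator also measures lengths: a spectral triple $(\A,\HH,D)$ defines a distance $d_{\A,D}$ on the state space $\St(\A)$. The cut-off therefore changes the metric, and one would like to know whether the original metric comes back as $\La\to\infty$.

Let $P_\La$ be the spectral projection of $D$ on $[-\La,\La]$, let
\begin{equation}
D_\La:=P_\La DP_\La ,
\end{equation}
and let $\St_\La$ be the set of \emph{truncated states}, those with a density matrix supported in $P_\La\HH$. D'Andrea, Lizzi and Martinetti \cite{DLM} considered three distances on $\St_\La$. The first is $d_{\A,D}$. The second, $d_{\A,D_\La}$, is obtained by truncating the operator. For the third, the algebra is also compressed to $P_\La\A P_\La$. Their convergence theorem \cite[Prop.~4.3, Cor.~4.4]{DLM} says that, for compact quantum metric spaces, $(\St_\La,d_{\A,D})$ converges to $(\St(\A),d_{\A,D})$ in the Gromov--Hausdorff sense. The distance in this theorem still uses all the modes of $D$, and they ask \cite[\S3.2]{DLM} whether the state space can be approximated by means of truncated operators.

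Following Connes and van Suijlekom \cite{CvS}, later work has concentrated on the third distance. Convergence holds for the circle \cite{vS}, for tori \cite{LvS} and for noncommutative tori \cite{BGS}, and there is an analogue for compact groups \cite{GvS}. These are all homogeneous examples. F\"urst, Hekkelman and Leimbach \cite{FHL} showed that it fails for the square root of the Laplacian of a generic metric. For the second distance we know of no convergence result. It is bounded by the third one, and it is infinite between distinct points of a manifold \cite[Prop.~3.6, 5.4]{DLM}. This paper is about the second distance, both for the sharp cut-off $D_\La$ and for softer ones.

\medskip
We obtain the following results.

\begin{list}{$-$}{\itemsep=2pt \itemindent=2em \leftmargin=0em}
\item\emph{Compact quantum metric spaces:} in the convergence theorem of \cite{DLM}, $D$ can be replaced by finite rank functions of $D$ as soon as the Lipschitz ball of $\A$ is weakly dense in that of the von Neumann algebra $\A''$. This condition is also necessary, in the precise sense of Prop.~\ref{general}.

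\item\emph{Convergence on closed manifolds:} for any operator of Dirac type and any odd $h\in C^1_c(\R)$ with $\|h'\|_\infty=1$, we show in Prop.~\ref{smooth} that
\[
\big(\St_\La,\,d_{\A,\La h(D/\La)}\big)\longrightarrow\big(\St(\A),\,d_{\A,D}\big).
\]
The states and the operator are cut off at the same scale, and no assumption is made on the metric. If $h$ has a jump, the limit is a point.

\item\emph{The sharp cut-off:} on every closed connected manifold, states $\varphi_{x,\La}\in\St_\La$ localized near the points $x$ satisfy
\begin{equation}\label{law}
d_{\A,D_\La}(\varphi_{x,\La},\varphi_{y,\La})=\frac{4}{\pi\La}\log\big(1+\La\,\dg(x,y)\big)+o\Big(\frac{\log\La}{\La}\Big)
\end{equation}
uniformly in $x,y$, and the diameter of $(\St_\La,d_{\A,D_\La})$ is asymptotic to $\frac4\pi\frac{\log\La}\La$ (Prop.~\ref{sharp}). So these spaces never approximate the manifold, even after rescaling (Cor.~\ref{noscale}).
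\end{list}

Unlike \cite{DLM}, we only use spectral projections. We do not identify the limit when $h$ is Lipschitz but not $C^1$; the example in \S\ref{corner} shows that the formula valid for $C^1$ profiles can then fail.

\section{Preliminaries}

\subsection{Spectral distance and truncated states}
Let $(\A,\HH,D)$ be a unital spectral triple. For a self-adjoint operator $T$, and a bounded $b$ preserving its domain, we put $L_T(b):=\|[T,b]\|$ and
\begin{equation}
d_{\A,T}(\varphi,\psi):=\sup\big\{\varphi(a)-\psi(a): a\in\A^{\mathrm{sa}},\ L_T(a)\le1\big\}.
\end{equation}
The pair $(\A^{\mathrm{sa}},L_D)$ is a \emph{compact quantum metric space} if $d_{\A,D}$ is finite and induces the weak$^*$ topology. Equivalently \cite{Rie}, the ball $\LL:=\{a\in\A^{\mathrm{sa}}:L_D(a)\le1\}$ is totally bounded modulo $\R1$.

In that case, the proof of \cite[Prop.~4.3]{DLM} shows that $\St_\La$ converges, for the Hausdorff distance of $d_{\A,D}$, to the closure of the set of normal states. By the Hahn--Banach theorem this closure is $\St(\A)$. Hence if operators $T_\La$ and a constant $c\ge0$ satisfy
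\begin{equation}\label{unif}
\lim_{\La\to\infty}\ \sup_{\varphi,\psi\in\St_\La}\big|d_{\A,T_\La}(\varphi,\psi)-c\,d_{\A,D}(\varphi,\psi)\big|=0,
\end{equation}
then $(\St_\La,d_{\A,T_\La})$ converges to $(\St(\A),c\,d_{\A,D})$ in the Gromov--Hausdorff sense. For $c=0$ the limit is a point. We often write $P=P_\La$ and $Q=1-P_\La$.

\subsection{Two operator inequalities}
If $X$ is self-adjoint and $Y$ is bounded with bounded commutator, Duhamel's formula gives
\begin{equation}\label{duh}
\|[e^{iX},Y]\|\le\|[X,Y]\| .
\end{equation}
If $S\ge\alpha$ and $0\le S'\le\alpha'<\alpha$ are self-adjoint, and $X$ is bounded with range in the domain of $S$, then $\alpha\|X\|\le\|SX\|$ gives the inequality of Davis and Kahan \cite{DK},
\begin{equation}\label{dk}
\|X\|\le(\alpha-\alpha')^{-1}\|SX-XS'\| .
\end{equation}
For bounded $S$, taking adjoints gives the same bound with $S'X-XS$.

\subsection{Operators of Dirac type}\label{dirac}
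In \S\ref{secsmooth} and \S\ref{secsharp}, $M$ is a closed connected Riemannian manifold of dimension $n\ge1$, $\A=C^\infty(M)$, and $\HH=L^2(M,E)$ for a Hermitian bundle $E$ of rank $q$. The operator $D$ is a self-adjoint first order differential operator with $[D,f]=-i\gamma(df)$ and $\gamma(\xi)^2=|\xi|^2$. Thus $L_D(f)=\Lip(f)$ for real $f$, and $d_{\A,D}$ is the Wasserstein distance of order $1$. Constants $C,c>0$ do not depend on $\La$, which is taken large.

By a \emph{chart at $x$} we mean normal coordinates $z$ centred at $x$, together with a unitary frame of $E$. After multiplication by the square root of the volume density, sections supported in the chart are identified isometrically with elements of $L^2(\R^n,\C^q)$. We write $p=-i\nabla_z$.

For $u\in P_\La\HH$, ellipticity gives $\|u\|_{H^j}\le C_j\La^j\|u\|$. The Sobolev inequality, rescaled to balls of radius $1/\La$ and summed over a cover with bounded overlap, then gives
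\begin{equation}\label{sob}
\|u\|_\infty+\La^{-1}\|\nabla u\|_\infty\le C\La^{n/2}\|u\|,\qquad
\|fP_\La\|^2\le C\sup_x\La^n\!\int_{B(x,1/\La)}|f|^2 .
\end{equation}

We use two standard facts of semiclassical analysis \cite{DS,Zw}. First, the norm of an operator with symbol $a$ in a bounded subset of $C_b^\infty(\R^{2n})$ is at most $\sup|a|+o(1)$ as $\hbar\to0$, uniformly in $a$. The same bound, in terms of the principal symbol, holds for semiclassical operators of order $-\infty$ on $M$. Second, for $\chi\in C_c^\infty(\R)$, $\chi(\hbar^2D^2)$ is such an operator, with scalar principal symbol $\chi(|\xi|^2)$.

\section{Finite rank regularization of compact quantum metric spaces}
In this section $(\A^{\mathrm{sa}},L_D)$ is any compact quantum metric space. We denote by $\LL''$ the set of self-adjoint $b\in\A''$ that preserve the domain of $D$ and have $L_D(b)\le1$, and by $E_\lambda$ the eigenprojections of $D$.

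\begin{df}
A finite rank regularization of $D$ is a family of self-adjoint finite rank operators $T_\La$ such that $\limsup_{\La\to\infty} L_{T_\La}(b)\le L_D(b)$ for every bounded $b$ having bounded commutator with $D$.
\end{df}

\begin{lemma}\label{round}
Fix $\La,\eps>0$. There are $s,\delta>0$ and, for large $k$, self-adjoint finite rank functions $T^{(k)}$ of $D$ such that:

i) $L_{T^{(k)}}(b)\le L_D(b)+2\eps\|b\|$ for all $b$;

ii) $T^{(k)}=D+s$ on $P_{\sqrt k}\HH$;

iii) $|T^{(k)}-\lambda-s|\ge\delta(1-E_\lambda)$ for every eigenvalue $\lambda\in[-\La,\La]$.
\end{lemma}
\begin{proof}
Take an even positive definite $\chi\in C_c^\infty(\R)$ with $\chi''(0)=-1$. Then $h:=-\chi'$ has the form $h(x)=\int t^{-1}\sin(tx)\,d\mu(t)$ for a probability measure $\mu$, so $L_{kh(D/k)}\le L_D$ by \eqref{duh}. Moreover $|kh(\lambda/k)-\lambda|\le Ck^{-1/2}$ for $|\lambda|\le\sqrt k$.

Choose $s\in(0,\eps/2)$ with $\lambda+s\notin\eps\mathbb Z$ for all eigenvalues $\lambda\in[-\La,\La]$. On $E_\lambda\HH$, let $T^{(k)}$ be $\lambda+s$ if $|\lambda|\le\sqrt k$, and a point of $\eps\mathbb Z$ closest to $kh(\lambda/k)$ otherwise. For large $k$ we have $\|T^{(k)}-kh(D/k)\|\le\eps$, which gives i). Properties ii) and iii) hold by construction.
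\end{proof}

\begin{prop}\label{general}
The following are equivalent:

a) $\LL$ is dense in $\LL''$ for the weak operator topology;

b) some finite rank regularization $T_\La$ of $D$ satisfies \eqref{unif} with $c=1$.

\noindent In that case $(\St_\La,d_{\A,T_\La})$ converges to $(\St(\A),d_{\A,D})$ in the Gromov--Hausdorff sense. One can take for $T_\La$ a function of $D$ such that $d_{\A,T_\La}=(1+o(1))\,d_{\A,D}$ uniformly on $\St_\La$.
\end{prop}
\begin{proof}
Assume a). The norm closure $\overline\LL$ is the sum of $\R1$ and a compact set, so it is weakly closed and contains $\LL''$. Fix $\La,\eps$ and take $T^{(k)}$ from Lemma~\ref{round}. Testing on finite sums of eigenvectors and using ii), we see that
\begin{equation}\label{lsc}
L_D(y)\le\limsup\nolimits_k L_{T^{(k)}}(y_k)\qquad\text{whenever }y_k\to y\text{ weakly}.
\end{equation}
Let $a_k\in\A^{\mathrm{sa}}$ satisfy $L_{T^{(k)}}(a_k)\le1$ and $\tr(Pa_k)=0$. For $|\lambda|\le\La$ we have
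\[
(T^{(k)}-\lambda-s)a_kE_\lambda=[T^{(k)},a_k]E_\lambda,
\]
so iii) shows that $\|Qa_kP\|$ is bounded.

We claim that $t_k:=\|Pa_kP\|$ is bounded too. Otherwise, along a subsequence, $t_k\to\infty$ and $a_kP/t_k\to b=PbP$, with $b$ traceless of norm one. By Duhamel's formula, $\sin(a_k/t_k)P\to\sin b$. A weak limit point $y\in\A''$ of $\sin(a_k/t_k)$ has $L_D(y)=0$ by \eqref{duh} and \eqref{lsc}. All its real multiples lie in $\overline\LL$, so $y$ is a scalar. But $yP=\sin b$ is not a multiple of $P$, because the sine is injective on $[-1,1]$. This proves the claim.

Thus $\|a_kP\|\le C$. Since $|x-R\sin(x/R)|\le x^2/R$, we get
\[
\|P\big(a_k-R\sin(a_k/R)\big)P\|\le C^2/R\qquad\text{for all }R>0.
\]
By \eqref{duh} and \eqref{lsc}, the weak limit points of $R\sin(a_k/R)$ lie in $\LL''\subset\overline\LL$. Hence every limit point of $Pa_kP$ lies in $\mathcal B:=\overline{P\LL P}$. This set is a convex neighbourhood of $0$ in the finite-dimensional space $P\A^{\mathrm{sa}}P$, and is invariant under adding multiples of $P$. As the $a_k$ were arbitrary, for $k$ large the condition $L_{T^{(k)}}(a)\le1$ implies $PaP\in(1+\eps)\mathcal B$.

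On the other hand, i) gives $L_{T^{(k)}}\le(1+\eps\Delta)L_D$ on $\A^{\mathrm{sa}}$, where $\Delta$ is the diameter of $\St(\A)$. So on $\St_\La$,
\[
(1+\eps\Delta)^{-1}d_{\A,D}\le d_{\A,T^{(k)}}\le(1+\eps)\,d_{\A,D}.
\]
Taking $\eps=1/\La$ and $T_\La=T^{(k)}$ proves b) and the last assertion.

Assume now b), and let $b\in\LL''$. By Kaplansky's theorem, $b$ is the strong limit of a bounded net $a_i\in\A^{\mathrm{sa}}$. Since $T_\La$ has finite rank, $L_{T_\La}(a_i)\to L_{T_\La}(b)$. If $R,R'$ are density matrices supported in some $P_{\La_0}\HH$, with states $\varphi,\varphi'$, it follows that $\tr((R-R')b)\le L_{T_\La}(b)\,d_{\A,T_\La}(\varphi,\varphi')$ for large $\La$. Letting $\La\to\infty$ gives
\[
\tr(Xb)\le\sup\nolimits_{a\in\LL}\tr(Xa)
\]
for $X=R-R'$. By density this holds for every traceless self-adjoint $X$ of trace class. It is trivial when $\tr X\ne0$. The Hahn--Banach theorem now gives a).
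\end{proof}

\begin{ex}
Condition a) holds for closed manifolds, where $\LL''$ is the set of $1$-Lipschitz functions \cite[\S VI.1]{Con}. It holds for noncommutative tori, where Fej\'er means map $\LL''$ into $\LL$. It fails for $\{f\in C^\infty(\mathbb S^1):f(0)=f(\pi)\}$ acting on $L^2(\mathbb S^1)$ with $D=-i\,d/dx$, since $\cos x\in\LL''\setminus\overline\LL$.
\end{ex}

\section{Convergence of truncations on a closed manifold}\label{secsmooth}
Prop.~\ref{general} gives no control on the rank of $T_\La$. In the setting of \S\ref{dirac} we can use explicit operators, cut off at the same scale as the states.

\begin{df}
A profile is an odd, bounded, compactly supported Borel function $h:\R\to\R$ that is continuous almost everywhere and not almost everywhere zero. We put $D^h_\La:=\La h(D/\La)$. We denote by $\Lip(h)\in(0,\infty]$ the Lipschitz constant of $h$ on its set of continuity points.
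\end{df}

The sharp cut-off $D_\La$ corresponds to $h(x)=x\,1_{[-1,1]}(x)$, for which $\Lip(h)=\infty$. In this section constants may depend on $h$.

\subsection{Short distance behaviour}
Let $K_\La$ be the integral kernel of $h(D/\La)$. Applying \eqref{sob} in both variables gives
\begin{equation}\label{ker}
|K_\La|+\La^{-1}|\nabla K_\La|\le C\La^n .
\end{equation}
In a chart at $x_0$, let $D_0=\gamma_{x_0}(p)$. Then $h(D_0)$ is the Fourier multiplier by $m(\xi)=h(|\xi|)\gamma_{x_0}(\xi)/|\xi|$. Its convolution kernel $K_0$ is continuous and not identically zero.

\begin{lemma}\label{blow}
As $\La\to\infty$ and $x\to0$ in the chart, $\La^{-n}K_\La(x+z/\La,x+w/\La)\to K_0(z-w)$ locally uniformly in $(z,w)$.
\end{lemma}
\begin{proof}
Let $Uu$ be the restriction to the chart of $\La^{n/2}u(\La(\,\cdot-x))$. The maps $U:L^2(\R^n,\C^q)\to\HH$ are contractions, and $\|Uu\|\to\|u\|$. For $u\in C_c^\infty$ we have $\La^{-1}DUu-UD_0u\to0$. Since $(D_0\pm i)C_c^\infty$ is dense,
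\[
\phi(D/\La)U-U\phi(D_0)\to0\quad\text{strongly}
\]
for $\phi(t)=(t\pm i)^{-1}$, and then for all $\phi\in C_0(\R)$ by the Stone--Weierstrass theorem. We can squeeze $h$ between uniformly bounded functions $\phi_-\le\phi_+$ in $C_c(\R)$ with $\int(\phi_+-\phi_-)$ arbitrarily small. As $D_0$ has absolutely continuous spectrum, the convergence extends to $\phi=h$. So the rescaled kernels converge weakly. They are bounded and equicontinuous by \eqref{ker}.
\end{proof}

The condition $L_{D^h_\La}(f)\le1$ allows $f$ to have arbitrarily high narrow peaks. The next lemma says that truncated states barely see them. Its proof uses the median method from the theory of commutators of singular integrals \cite{LOR}.

\begin{lemma}\label{median}
For every real $f\in\A$ with $L_{D_\La^h}(f)\le1$ there is a real $\bar f\in\A$ such that
\[
\Lip(\bar f)\le C,\qquad \sup_x\La^n\!\int_{B(x,1/\La)}|f-\bar f|^2\le C\La^{-2},\qquad\|(f-\bar f)P_\La\|\le C\La^{-1}.
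\]
\end{lemma}
\begin{proof}
By Lemma~\ref{blow} and the compactness of $M$, for every $x$ there is a $y$ with $|K_\La(x,y)|\ge2c\La^n$. By \eqref{ker}, for a fixed small $\delta$ there are unit sections $s$ on $B=B(x,\delta/\La)$ and $s'$ on $B'=B(y,\delta/\La)$ such that $\mathrm{Re}\inner{s,K_\La s'}\ge c\La^n$ on $B\times B'$. Let $t$ be a median of $f$ on $B'$, and put
\[
u=1_B\,(f-t)_+\,s,\qquad v=1_{B'\cap\{f\le t\}}\,s'.
\]
Then $\|v\|^2\ge c'\La^{-n}$ and
\[
\La^{-1}\|u\|\|v\|\ge\mathrm{Re}\inner{u,[f,h(D/\La)]v}\ge c\La^n\|u\|^2\|v\|^2 .
\]
Hence $\La^n\|u\|^2\le C\La^{-2}$. The negative part of $f-t$ is treated in the same way. So $f$ has variance at most $C\La^{-2}$ on every ball of radius $\delta/\La$.

Cover $M$, with bounded overlap, by balls $B_i$ of radius $\delta/(10\La)$ carrying a partition of unity $\chi_i$ with $|d\chi_i|\le C\La$. Let $t_i$ be the mean of $f$ on $B_i$. Then $|t_i-t_j|\le C/\La$ when $B_i$ meets $B_j$, so $\bar f=\sum t_i\chi_i$ satisfies the first two bounds. The third follows from \eqref{sob}.
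\end{proof}

\subsection{Gromov--Hausdorff convergence}

\begin{lemma}\label{symb}
Let $f\in\A$ be real. There is a constant $C_f$ such that $L_{D^h_\La}(f)\le C_f\Lip(h)$ for all $\La$ and all Lipschitz profiles $h$. If $h$ is $C^1$, then $\limsup_\La L_{D^h_\La}(f)\le\Lip(h)\Lip(f)$.
\end{lemma}
\begin{proof}
Put $\phi=\La h(\cdot/\La)$ and $F=\sgn D$, so that
\[
[\phi(D),f]=[F,f]\phi(|D|)+F[\phi(|D|),f].
\]
The first term is $O(\Lip(h))$, because $[F,f]$ has order $-1$. The operator $|D|$ has scalar principal symbol, so its iterated commutators with $f$ are bounded. With $\Pi_j=1_{[j,j+1)}(|D|)$, this gives $\|\Pi_if\Pi_j\|\le C_f(1+|i-j|)^{-3}$. Now $\phi(|D|)$ is within $\Lip(h)$ of $\sum\phi(j)\Pi_j$, and Schur's test bounds the second term.

By the first assertion and $C^1$ approximation, it is enough to prove the second one for smooth $h$. Write $h(x)=x\chi(x^2)$ with $\chi\in C_c^\infty$, and $\hbar=1/\La$. Then
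\[
[D^h_\La,f]=[D,f]\chi(\hbar^2D^2)+D[\chi(\hbar^2D^2),f]
\]
has principal symbol $-i\gamma(J_\xi\,df)$, where $J_\xi$ is the Jacobian matrix of $\xi\mapsto\chi(|\xi|^2)\xi$. This matrix is symmetric, with eigenvalues among $h'(|\xi|)$ and $h(|\xi|)/|\xi|$. So the symbol is bounded by $\Lip(h)\Lip(f)$.
\end{proof}

\begin{lemma}\label{limit}
Let $\La_j\to\infty$ and let $f_j\in\A$ be real with $L_{D^h_{\La_j}}(f_j)\le1$. After adding constants to the $f_j$ and passing to a subsequence, there is a function $f$ with $\Lip(f)\le1/\Lip(h)$ such that $f_j\to f$ in $L^2$ and $\|(f_j-f)P_{\La_j}\|\to0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{median} and the Arzel\`a--Ascoli theorem, we may assume that $\bar f_j$ converges uniformly to a Lipschitz function $f$. Only the bound on $\Lip(f)$ needs a proof.

Work in a chart at $x_0$. For a unit vector $u\in C_c^\infty(\R^n,\C^q)$, let $\sigma_u(z)=2\,\mathrm{Im}\inner{u(z),(h(D_0)u)(z)}$, so that $\inner{u,i[h(D_0),F]u}=\int\sigma_uF$ for real functions $F$. In particular $\int\sigma_u=0$. Put $v(u)=\int z\,\sigma_u(z)\,dz$.

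By Lemma~\ref{median}, the functions $z\mapsto\La_j(f_j(x+z/\La_j)-\bar f_j(x))$ are bounded in $L^1_{\mathrm{loc}}$, uniformly in $x$ and $j$. Evaluating $i[D^h_{\La_j},f_j]$ in the vector $Uu$ and using Lemma~\ref{blow}, we get
\[
\limsup_{j\to\infty,\ x\to0}\Big|\La_j\int\sigma_u(z)f_j(x+z/\La_j)\,dz\Big|\le1 .
\]
As a function of $x$, the expression inside the modulus converges to $v(u)\cdot\nabla f$ in the sense of distributions. Therefore
\begin{equation}\label{slope}
\operatorname*{ess\,lim\,sup}_{x\to0}|v(u)\cdot\nabla f(x)|\le1 .
\end{equation}

Let $\omega$ be a unit vector of $\R^n$, and suppose that $|\omega\cdot v(u)|\le L$ for all $u$. With $u_t=e^{it\omega\cdot z}u$, the derivative of $\inner{u_t,h(D_0)u_t}$ is $\omega\cdot v(u_t)$. Hence $\|m(p+t\omega)-m(p)\|\le L|t|$. It follows that $|m(\xi+t\omega)-m(\xi)|\le L|t|$ wherever both terms are continuous. Since $m(\tau\omega)=h(\tau)\gamma_{x_0}(\omega)$, we obtain $\Lip(h)\le L$.

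So, given $L<\Lip(h)$, each $\omega$ admits a $u$ with $|\omega\cdot v(u)|>L$. By compactness of the sphere, finitely many $u$ suffice. Then \eqref{slope} gives $\operatorname{ess\,lim\,sup}_{x\to x_0}|df|\le1/L$. This holds at every $x_0$, so $\Lip(f)\le1/L$.
\end{proof}

\begin{prop}\label{smooth}
Let $D$ be of Dirac type on a closed connected manifold, and let $h$ be a profile.

i) If $h$ is $C^1$, then $(\St_\La,d_{\A,D^h_\La})$ converges to $(\St(\A),d_{\A,D}/\|h'\|_\infty)$ in the Gromov--Hausdorff sense.

ii) If $\Lip(h)=\infty$, it converges to a point.

iii) If $h$ is Lipschitz, its diameter stays bounded and bounded away from zero.

\noindent In cases i) and ii), \eqref{unif} holds with $c=1/\Lip(h)$.
\end{prop}
\begin{proof}
Lemma~\ref{limit} gives $d_{\A,D^h_\La}\le d_{\A,D}/\Lip(h)+o(1)$ uniformly on $\St_\La$. This proves ii) and the upper bounds in i) and iii). For every $\eps>0$, total boundedness provides finitely many elements of $\LL$ that compute $d_{\A,D}$ on all of $\St(\A)$ up to an error $\eps$. Applying Lemma~\ref{symb} to them gives the lower bounds.
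\end{proof}

\subsection{Example: a profile with a corner}\label{corner}
In i), $C^1$ cannot be replaced by Lipschitz. Take the circle of length $2\pi$ with $D=-i\,d/dx$, integer $\La$, and the profile $h(x)=(1-|x-1|)_+$ for $x\ge0$. Then $\Lip(h)=1$, but the upper limit of the diameters is strictly less than $\pi$.

Indeed, otherwise Lemma~\ref{limit} yields a $1$-Lipschitz limit $f$ of oscillation $\pi$. Up to a rotation $f'=\sgn\cos x$, with Fourier coefficients $c_0=0$ and $c_k=\frac{2}{\pi k}\sin\frac{k\pi}2$. The matrix elements of $[D^h_{\La_j},f_j]$ between the modes $\La_j+k$ and $\La_j+l$ converge to $iT_{kl}$, where
\[
T_{kl}=\frac{|k|-|l|}{k-l}\,c_{k-l},\qquad T_{kk}=0 .
\]
So $T$ is a self-adjoint contraction on $\ell^2(\mathbb Z)$. As $\|Te_0\|^2=\sum c_k^2=1$, we must have $T^2e_0=e_0$. But $(f')^2=1$ gives $\sum c_{2-k}c_k=0$, and hence $(T^2)_{20}=-4\sum_{l>0}c_lc_{l+2}/(l+2)>0$, a contradiction.

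\section{The sharp cut-off and approximation of points}\label{secsharp}
By Prop.~\ref{smooth}, $(\St_\La,d_{\A,D_\La})$ collapses. We now find the exact rate. Throughout, $\ell:=\log\La$, and $d\omega$ is the invariant probability measure on the unit sphere. The starting point is
\begin{equation}\label{blocks}
[D_\La,f]=P[D,f]P+DPfQ-QfPD .
\end{equation}
On the circle, the off-diagonal terms behave like $\La$ times a Hankel operator. For $f=\log|x|$ the model is half of Hilbert's matrix, whose norm is $\pi/2$. We show that the same constant appears on every manifold.

\subsection{Upper bound}
Fix $0\le a\in C_c^\infty(0,\infty)$ with $\|a\|_2=1$, and let
\[
I:=\int_0^\infty(a*a)(\tau)\frac{d\tau}\tau=\iint\frac{a(\tau)a(\tau')}{\tau+\tau'}\,d\tau\,d\tau' .
\]
The best constant in Hilbert's inequality is $\pi$ \cite[Ch.~IX]{HLP}, so $I$ can be taken arbitrarily close to $\pi$. In this subsection constants may depend on $a$.

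The function $\Phi(\tau)=I^{-1}\int_{|\tau|}^\infty(a*a)(t)\,dt/t$ belongs to $C_c^\infty(\R)$ and equals $1$ near $0$. For $k\ge1$ we define operators on scalar functions by
\begin{gather*}
M_rg(x)=\int g(\exp_xr\omega)\,d\omega,\qquad
A_k=\frac2\pi\int_0^\infty\!\Big(\int_0^\infty\Phi(\tau/k)\cos(\tau r)\,d\tau\Big)M_r\,dr,\\
B_k=k\,\partial_kA_k=\frac2{\pi I}\int_0^\infty\!\Big(\int_0^\infty(a*a)(\tau/k)\cos(\tau r)\,d\tau\Big)M_r\,dr .
\end{gather*}
The weights have the form $k\kappa(kr)$ with $\kappa$ a Schwartz function, and that of $A_k$ has integral $1$. By invariance of the Liouville measure, $M_r$ is a self-adjoint contraction on $L^2(M)$. So $A_k$ and $B_k$ are self-adjoint, they are uniformly bounded on $L^2$ and $L^\infty$, and
\begin{equation}\label{approx}
\|A_kg-g\|_\infty\le C\,\Lip(g)/k .
\end{equation}

\begin{lemma}\label{reg}
If $|g|\le1$ and $0<\delta\le1$, each of $A_kg$ and $B_kg$ is within $C(\delta+1/k)$, in sup norm, of a function with Lipschitz constant at most $Ck/\delta$.
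\end{lemma}
\begin{proof}
Cut off the weight smoothly, so that it vanishes for $r\le\delta/k$ and beyond half the injectivity radius. This changes it by $O(\delta+1/k)$ in $L^1$. The new weight $w$ gives an integral operator whose kernel is $w(r)r^{1-n}$, with $r=\dg(x,y)$, times a fixed smooth function of $(x,y)$. The $x$-gradient of this kernel has $L^1$ norm at most $C\int(|w'|+|w|/r)\,dr\le Ck/\delta$.
\end{proof}

The next lemma is the key estimate. It is obtained by testing the commutator on two spherical waves, one on each side of the cut-off.

\begin{lemma}\label{scale}
There is $\eps_0\in(0,1)$ such that, if $g\in\A$, $|g|\le1$, $\|[D_\La,g]\|\le\eta\La$ and $1\le k\le\eps_0\La$, then
\[
\|B_kg\|_\infty\le\frac{2\eta}I+C\Big(\frac1k+\sqrt{\frac k\La}\,\Big).
\]
\end{lemma}
\begin{proof}
We may assume $\eta\le2$. Choose $\eps_0$ so that $k\operatorname{supp}a\subset(0,\La/2)$. Fix $x$, and let $(r,\omega)$ be geodesic polar coordinates around it. Let $\chi(r)$ be a fixed cut-off with values in $[0,1]$, equal to $1$ near $0$ and supported below the injectivity radius. Take a section $s$, bounded in $C^2$ uniformly in $x$, with $|s|^2d\mathrm{vol}=\chi^2r^{n-1}dr\,d\omega$. Then $J\phi:=\phi s$ is a contraction from $L^2(r^{n-1}dr)$ to $\HH$.

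Let $\Delta_0\ge0$ be the Euclidean Laplacian on radial functions. On these functions it differs from the Laplacian of $M$ by a bounded multiple of $\partial_r$. Hence
\begin{equation}\label{inter}
\|D^2J\phi-J\Delta_0\phi\|\le C(\|\phi\|+\|\phi'\|).
\end{equation}
With $\nu=n/2-1$, $a_k(\tau)=k^{-1/2}a(\tau/k)$ and $J_\nu$ the Bessel function, put
\[
\phi_\pm(r)=\int a_k(\tau)\sqrt{\La\pm\tau}\;r^{-\nu}J_\nu\big((\La\pm\tau)r\big)\,d\tau,\qquad u_\pm=J\phi_\pm,\qquad v_\pm=\La^{-1}Du_\pm .
\]
By unitarity of the Hankel transform, $\phi_\pm$ is a unit vector in the range of the spectral projection $\Pi_\pm$ of $\sqrt{\Delta_0}$ on $\La\pm k\operatorname{supp}a$. Also $v_\pm=-i\La^{-1}\phi_\pm'\gamma(dr)s+O(1/\La)$, so $\|v_\pm\|\le1+Ck/\La$.

\smallskip
We first bound the matrix elements of $g$. By \eqref{inter} and \eqref{dk}, with a spectral gap of at least $ck\La$, both $PJ\Pi_+$ and $QJ\Pi_-$ have norm at most $C/k$. Using \eqref{inter} again, $\|D^2QJ\Pi_-\|\le C\La^2/k$. Hence $Pu_+$, $Pv_+$, $Qu_-$ and $Qv_-$ are all $O(1/k)$.

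By \eqref{blocks}, $\|QgP|D|\,\|=\|QgPD\|\le\eta\La$. Moreover $\|(\La-|D|)u_-\|\le\La^{-1}\|(\La^2-D^2)u_-\|\le Ck$. So $\|QgPu_-\|\le\eta+Ck/\La$ and $\|QgPv_-\|\le\eta$. Altogether,
\begin{equation}\label{pair}
\big|\inner{u_+,gu_-}+\inner{v_+,gv_-}\big|\le2\eta+C(1/k+k/\La).
\end{equation}

We now compute the left-hand side. Up to $O(1/\La)$, the sum equals
\begin{equation}\label{radial}
\int_0^\infty\chi^2\,\big(\phi_+\phi_-+\La^{-2}\phi_+'\phi_-'\big)\,M_rg(x)\,r^{n-1}dr .
\end{equation}
We use $(t^{-\nu}J_\nu)'=-t^{-\nu}J_{\nu+1}$ and the classical asymptotics, valid for all $t>0$,
\[
\sqrt t\,\big(J_\nu(t)+iJ_{\nu+1}(t)\big)=\sqrt{2/\pi}\;e^{i(t-\alpha)}+O\big((1+t)^{-1}\big),\qquad\alpha=(2\nu+1)\pi/4 .
\]
They give, in $L^2(dr)$,
\[
r^{\frac{n-1}2}\big(\phi_\pm-i\La^{-1}\phi_\pm'\big)=w_\pm+O\big(\sqrt{k/\La}\big),\qquad
w_\pm(r):=\sqrt{2/\pi}\;e^{i(\La r-\alpha)}\!\int a_k(\tau)e^{\pm i\tau r}d\tau .
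\]
Indeed, replacing the factor $(\La\pm\tau)/\La$ in $\La^{-1}\phi'_\pm$ by $1$ costs $O(k/\La)$, by unitarity of the Hankel transform of order $\nu+1$. The remainder in the asymptotics costs $C\|a_k\|_1\La^{-1/2}$. Finally,
\[
\mathrm{Re}(w_+\overline{w_-})=\frac2\pi\int(a*a)(\tau/k)\cos(\tau r)\,d\tau,
\]
and removing $\chi^2$ costs $O(1/k)$. So \eqref{radial} equals $I\,B_kg(x)+O(1/k+\sqrt{k/\La})$, and the lemma follows from \eqref{pair}.
\end{proof}

\begin{lemma}\label{upper}
Let $f$ be real with $L_{D_\La}(f)\le1$, and let $\bar f$ be given by Lemma~\ref{median}. Uniformly in $f,x,y$,
\[
\La\,|\bar f(x)-\bar f(y)|\le\tfrac4\pi\log\big(1+\La\,\dg(x,y)\big)+o(\ell).
\]
\end{lemma}
\begin{proof}
Consider a sequence of data $(\La,f,x,y)$ with $\La\to\infty$, and put $r=\dg(x,y)$. We may assume that $r$ converges, that $\log(1+\La r)/\ell\to\beta\in[0,1]$, and that $\La|\bar f(x)-\bar f(y)|/\ell\to V\in[0,\infty]$. We must show that $V\le4\beta/\pi$, and we are free to pass to subsequences.

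Fix small $\theta,\eps>0$, on which the constants $C$ will not depend. Put $k_0=\eps\La$ and
\[
g=e^{i\theta\La f/\ell},\qquad\tilde g=e^{i\theta\La\bar f/\ell}.
\]
By \eqref{duh}, Lemma~\ref{scale} applies to $g$ with $\eta=\theta/\ell$. By Lemma~\ref{median}, $\Lip(\tilde g)=o(\La)$, and the mean of $|g-\tilde g|^2$ on balls of radius $1/\La$ tends to $0$ uniformly. In particular $\|g-\tilde g\|_2\to0$.

We also have $\|A_{k_0}(g-\tilde g)\|_\infty\to0$. Indeed $|g-\tilde g|\le2$, the radii outside $[\delta/\La,1/(\delta\La)]$ carry arbitrarily small weight for small $\delta$, and the other radii give a kernel that is $O(\La^n)$. With \eqref{approx}, this shows $\|A_{k_0}g-\tilde g\|_\infty\to0$. Integrating Lemma~\ref{scale} against $dk/k$, we obtain for $1\le k\le k_0$
\begin{equation}\label{tele}
\|\tilde g-A_kg\|_\infty\le\frac{2\theta}I\,\frac{\log(k_0/k)}\ell+C\big(1/k+\sqrt\eps\big)+o(1).
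\end{equation}
We claim that, on the closed ball $\bar B(x,r)$,
\begin{equation}\label{claim}
\tilde g\ \text{ is within }\ 2\theta\beta/I+C\sqrt\eps+o(1)\ \text{ of a constant}.
\end{equation}
Since the ball is connected, its image under $\tilde g$ is an arc of the unit circle. So the claim gives $\theta V\le2\arcsin(2\theta\beta/I+C\sqrt\eps)$. Letting $\eps\to0$, then $\theta\to0$, then $I\to\pi$ proves the lemma.

If $r\to0$, take $k=\eps\min(\La,1/r)$. By Lemma~\ref{reg} with $\delta=\sqrt\eps$, the function $A_kg$ varies by at most $C\sqrt\eps+o(1)$ on the ball. Then \eqref{claim} follows from \eqref{tele}.

Otherwise $\beta=1$. Put $k_1=1/\eps$. By \eqref{tele}, it is enough to show that $A_{k_1}g$ is within $C\eps+o(1)$ of a constant on all of $M$. We do this in two steps.

\smallskip
\emph{The sequence $g$ is precompact in $L^2(M)$.} The argument is modelled on the variance bound for Bloch functions \cite{Mak}. We have
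\[
\|(A_{k_0}-A_{k_1})g\|_2^2=2\,\mathrm{Re}\int_{k_1}^{k_0}\inner{B_kg,(A_{k_0}-A_k)g}\frac{dk}k .
\]
Split $A_{k_0}-A_k$ at $k^*=\min(\ell^4k,k_0)$. By Lemma~\ref{scale},
\[
\|(A_{k^*}-A_k)g\|_\infty\le C\Big(\frac{\log\ell}\ell+\sqrt\eps\Big),\qquad\int_{k_1}^{k_0}\|B_kg\|_\infty\frac{dk}k\le C .
\]
So the part $A_{k^*}-A_k$ contributes at most $C\sqrt\eps+o(1)$. The other part vanishes unless $k^*=\ell^4k$. In that case Lemma~\ref{reg} with $\delta=\ell^{-2}$, together with \eqref{approx}, gives
\[
\|(A_{k_0}-A_{k^*})B_kg\|_\infty\le C(\ell^{-2}+1/k).
\]
By self-adjointness, this part contributes at most $C(1/\ell+\eps)$. Thus $\limsup\|g-A_{k_1}g\|_2^2\le C\sqrt\eps$. By Lemma~\ref{reg}, $A_{k_1}g$ is within $C\eps$ of a bounded function with Lipschitz constant $C/\eps^2$. As this holds for every small $\eps$, the sequence is precompact.

\smallskip
\emph{Its limit points are constant.} Pass to a subsequence with $g\to g_\infty$ in $L^2$, so that $|g_\infty|=1$. For each integer $N\ge1$ we have $g^N\to g_\infty^N$ in $L^2$, and Lemma~\ref{scale} applies to $g^N$ with $\eta=N\theta/\ell\to0$. Hence $\|B_k(g_\infty^N)\|_\infty\le C/k$ for all $k\ge1$, with $C$ independent of $N$. Since $A_k\to1$ strongly on $L^2$, it follows that $\|g_\infty^N-A_k(g_\infty^N)\|_\infty\le C/k$.

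By Lemma~\ref{reg} with $\delta=1/k$, the function $g_\infty$ has a continuous representative whose powers are equicontinuous. But any two distinct numbers of modulus one have $N$-th powers at distance at least $1$ for some $N$. So $g_\infty$ is locally constant, hence constant.

Now $A_{k_1}g\to g_\infty$ in $L^2$, and $A_{k_1}g$ stays within $C\eps$ of an equi-Lipschitz family. Therefore $\|A_{k_1}g-g_\infty\|_\infty\le C\eps+o(1)$, as required.
\end{proof}

\subsection{Lower bound}
We construct logarithmic peaks $f$ for which $\|QfP\|$ is at most about $\pi/2$. As in the easy half of Nehari's theorem \cite{Neh}, we do so by replacing $f$ with an operator of small norm that has almost the same off-diagonal block. Here that operator is a Hilbert transform of $f$ in the direction of the momentum.

\begin{lemma}\label{peak}
Fix $0<\eps<1/3$. For $x\in M$ and $\La^{-1+2\eps}\le\rho\le\La^{-\eps}$, there are a real $f\in\A$ supported in $B=B(x,\rho)$ and an operator $G=1_BG1_B$ such that, uniformly in $x$ and $\rho$,
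\[
f(x)=\log(\La^{1-2\eps}\rho),\quad\Lip(f)\le C\La^{1-\eps},\quad\|G\|\le\tfrac\pi2+o(1),\quad\|Q(f-G)P\|=o(1).
\]
\end{lemma}
\begin{proof}
Work in a chart at $x$. On $B$ we have $D^2=p^2+\sum_{|\alpha|\le2}b_\alpha p^\alpha$, where the $b_\alpha$ with $|\alpha|=2$ vanish at $0$. We extend the $b_\alpha$ from $B$ to $\R^n$ with bounded sup norms and Lipschitz constants, and with $|b_\alpha|\le C\rho$ for $|\alpha|=2$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi(0)=1$ and $|\nabla^j\chi|\le C_j\rho^{-j}$. By ellipticity,
\begin{equation}\label{cut}
\|p^\alpha\chi P\|\le C\La^{|\alpha|}\quad(|\alpha|\le2),\qquad\|[D^2,\chi]P\|\le C\La/\rho .
\end{equation}

\emph{The function.} Let $k_0=\La^{1-\eps}$ and $k_1=\La^\eps/\rho\le k_0$. Consider the positive measure
\[
d\mu=w(k)\,\frac{dk}k\,d\omega,\qquad w(k)=(1-k/k_0)_+-(1-k/k_1)_+ ,\qquad k>0 .
\]
Its mass is $\log(k_0/k_1)\le\ell$. The real function $f=\chi^2\int e^{ik\omega\cdot z}d\mu$ has the first two properties. Moreover, for real $t$,
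\begin{equation}\label{sine}
\Big|\int_0^\infty w(k)\sin(kt)\frac{dk}k\Big|=\int_{k_1|t|}^{k_0|t|}\frac{1-\cos s}{s^2}\,ds\le\frac\pi2 .
\end{equation}

\emph{The operator.} Fix smooth functions $\zeta$ on $\R^n$ and $\vartheta$ on $\R$ with values in $[0,1]$. We take $\zeta$ supported in $\frac14\le|\xi|\le4$ and equal to $1$ on $\frac12\le|\xi|\le2$. We take $\vartheta=1$ on $(-\infty,-2]$ and $\vartheta=0$ on $[-1,\infty)$. Using the left quantization, put
\[
G=\chi\,\Gamma(z,p/\La)\,\chi,\qquad\Gamma(z,\xi)=\zeta(\xi)\int e^{ik\omega\cdot z}\big(1-2\vartheta(\ell^2\omega\cdot\xi)\big)\,d\mu .
\]
On the support of $\zeta$, the last factor equals $\sgn(\omega\cdot\xi)$ outside a set of $\omega$ of measure $O(\ell^{-2})$. Against this odd function of $\omega$, only the sine part of the exponential contributes. So \eqref{sine} gives $|\Gamma|\le\pi/2+C/\ell$.

We also have $|\partial_z^\alpha\partial_\xi^\beta\Gamma|\le C_{\alpha\beta}\,\ell\,k_0^{|\alpha|}\ell^{2|\beta|}$. In the variables $\ell k_0z$ and $\ell^3\xi$, the symbol is therefore bounded in $C_b^\infty$, and the semiclassical parameter is $\ell^4k_0/\La\to0$. Hence $\|G\|\le\pi/2+o(1)$.

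\smallskip
\emph{The difference.} With $m_t(\xi)=\zeta(\xi)\vartheta(\ell^2\omega\cdot\xi)e^{t\omega\cdot\xi}$ for $t\ge0$, we have
\begin{equation}\label{diff}
f-G=\int\chi\,e^{ik\omega\cdot z}\,(1-\zeta+2m_0)(p/\La)\,\chi\;d\mu .
\end{equation}
Let $X=Q\chi e^{ik\omega\cdot z}1_{|p|\le\La/2}$ and $X'=1_{|p|\ge2\La}\,\chi P$. For $k\le k_0$, both $D^2X-Xp^2$ and $p^2X'-X'D^2$ have norm at most $C(\La/\rho+k\La+\rho\La^2)\le C\La^{2-\eps}$. By \eqref{dk}, $\|X\|+\|X'\|\le C\La^{-\eps}$. So the term $1-\zeta$ contributes $O(\ell\La^{-\eps})$ to $Q(f-G)P$.

For the remaining term, put $Z_t=e^{ik\omega\cdot z}m_t(p/\La)$ and $Y_t=\chi Z_t\chi$. On the support of $m_t$ we have $\omega\cdot\xi\le-\ell^{-2}$. Hence
\[
\|m_t\|_{C^{n+2}}\le CN_t,\qquad N_t:=(\ell^2+t)^{n+2}e^{-t/\ell^2}.
\]
A direct computation gives $[p^2,Z_t]=2k\La\,\partial_tZ_t+k^2Z_t$, and $\|[p^\alpha,Z_t]\|\le Ck\La^{|\alpha|-1}N_t$. Since the range of $Z_t$ has momenta at most $5\La$, we have $\|[D^2,\chi]Z_t\|\le C(\La/\rho)N_t$. Writing $m_t(p/\La)$ as a convolution, with $\check m_t$ the inverse Fourier transform of $m_t$, we get
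\[
\|[b_\alpha,Z_t]\|\le C\La^{-1}\int|z|\,|\check m_t(z)|\,dz\le C\La^{-1}N_t .
\]
Together with \eqref{cut}, these estimates yield
\begin{equation}\label{flow}
\big\|\big(\partial_tY_t-[H,Y_t]\big)P\big\|\le C\Big(\frac k\La+\rho+\frac1{k\rho}\Big)N_t,\qquad H:=\frac{D^2-\La^2}{2k\La}.
\end{equation}
For $t\ge0$, the operators $Qe^{-tH}$ and $e^{tH}P$ are contractions. The operator $Qe^{-tH}Y_te^{tH}P$ equals $QY_0P$ at $t=0$ and tends to $0$ as $t\to\infty$. Its derivative is bounded by \eqref{flow}. Therefore
\[
\|QY_0P\|\le C\ell^{2n+6}\Big(\frac k\La+\rho+\frac1{k\rho}\Big).
\]
For $k_1\La^{-\eps/2}\le k\le k_0$ this is $O(\ell^{2n+6}\La^{-\eps/2})$. The smaller values of $k$ have $\mu$-measure at most $\La^{-\eps/2}$, because $w(k)\le k/k_1$, and there we use $\|Y_0\|\le1$. So \eqref{diff} gives $\|Q(f-G)P\|=o(1)$.
\end{proof}

\subsection{Logarithmic collapse}
Points are at infinite distance for $d_{\A,D_\La}$. As in \cite[\S5]{DLM} and \cite{GS}, we replace them with localized states.

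\begin{df}
An approximation of points is a family of states $\varphi_{x,\La}\in\St_\La$, $x\in M$, such that $\sup_xd_{\A,D}(\varphi_{x,\La},\delta_x)\le\La^{-1+o(1)}$.
\end{df}

Such families always exist. For a large fixed $R$, there is a unit vector $u$ supported in $B(x,R/\La)$ with $\|Du\|\le\La/4$. Take $\phi\in C_c^\infty(-1,1)$ with values in $[0,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Then $v=\phi(D/\La)u$ has norm at least $\frac12$. By \eqref{duh} and Fourier inversion, $\|[\phi(D/\La),\dg(x,\cdot)]\|\le C/\La$. So $\|\dg(x,\cdot)v\|\le C/\La$, and the state defined by $v/\|v\|$ is within $C/\La$ of $\delta_x$.

\begin{prop}\label{sharp}
Let $D$ be of Dirac type on a closed connected manifold. Uniformly in $\varphi,\psi\in\St_\La$,
\begin{equation}\label{final}
d_{\A,D_\La}(\varphi,\psi)\le\frac4{\pi\La}\log\big(1+\La\,d_{\A,D}(\varphi,\psi)\big)+o\Big(\frac{\log\La}\La\Big).
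\end{equation}
Every approximation of points satisfies \eqref{law}, uniformly in $x,y$. In particular,
\[
\lim_{\La\to\infty}\frac\La{\log\La}\operatorname{diam}\big(\St_\La,d_{\A,D_\La}\big)=\frac4\pi .
\]
\end{prop}
\begin{proof}
If $L_{D_\La}(f)\le1$, Lemma~\ref{median} gives $\varphi(f)-\psi(f)\le\varphi(\bar f)-\psi(\bar f)+C/\La$. Integrate the bound of Lemma~\ref{upper} against an optimal transport plan between $\varphi$ and $\psi$, and apply Jensen's inequality. This proves \eqref{final}, and with it the upper bound in \eqref{law}.

For the lower bound, fix $0<\eps<1/3$ and let $r=\dg(x,y)$, $\rho=\min(r/2,\La^{-\eps})$. Suppose first that $\rho\ge\La^{-1+2\eps}$. Lemma~\ref{peak} gives $f_x,G_x$ and $f_y,G_y$, supported in disjoint balls, so that $\|G_x-G_y\|\le\pi/2+o(1)$. For $f=f_x-f_y$, formula \eqref{blocks} gives
\[
L_{D_\La}(f)\le\Lip(f)+\La\|QfP\|\le\big(\tfrac\pi2+o(1)\big)\La .
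\]
Since $\Lip(f)\le C\La^{1-\eps}$, we also have
\[
\varphi_{x,\La}(f)-\varphi_{y,\La}(f)=2\log(\La^{1-2\eps}\rho)+o(1)\ge2\log(1+\La r)-6\eps\ell-C .
\]
Hence, for large $\La$,
\[
\La\,d_{\A,D_\La}(\varphi_{x,\La},\varphi_{y,\La})\ge\tfrac4\pi\log(1+\La r)-5\eps\ell .
\]
If $\rho<\La^{-1+2\eps}$ the right-hand side is negative, so the inequality holds in all cases. As $\eps$ is arbitrary, \eqref{law} follows. The diameter is bounded above by \eqref{final}, and below by \eqref{law} for any fixed $x\ne y$.
\end{proof}

After multiplication by $\frac\pi4\frac\La{\log\La}$, the distance between approximate points thus converges to the discrete metric on $M$. This rules out any renormalization of the sharp cut-off.

\begin{cor}\label{noscale}
Let $\La_j\to\infty$ and $c_j>0$. If $(\St_{\La_j},c_j\,d_{\A,D_{\La_j}})$ converges in the Gromov--Hausdorff sense to a compact space $X$, then $X$ is a point.
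\end{cor}
\begin{proof}
Fix $N$ distinct points of $M$. By Prop.~\ref{sharp}, the mutual distances of their approximations are all asymptotic to the diameter. So $X$ contains $N$ points at mutual distance $\operatorname{diam}X$, for every $N$. By compactness, $\operatorname{diam}X=0$.
\end{proof}

\begin{ex}
On the circle, the Fej\'er states $\Psi_{x,N}$ of \cite[\S5.4]{DLM} are within $O(\log N/N)$ of $\delta_x$, so they form an approximation of points. For the first and third distances of the introduction, the distance between $\Psi_{x,N}$ and $\Psi_{y,N}$ tends to $\dg(x,y)$ \cite[Prop.~5.11]{DLM}. For the second one, Prop.~\ref{sharp} gives
\[
d_{\A,D_N}(\Psi_{x,N},\Psi_{y,N})\sim\frac4\pi\,\frac{\log N}N\qquad\text{for all }x\ne y .
\]
By Prop.~\ref{smooth}, the limit $\dg(x,y)$ is restored by any $C^1$ profile with $\|h'\|_\infty=1$.
\end{ex}

\end{document}
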